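\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\times}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\parskip 6pt
\parindent 0pt

\title{Gauss maps and skew branes in four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a self-transverse map from a closed surface into the
Grassmannian of $2$-planes in $\R^4$ is isotopic to a Gauss map as
soon as it is homotopic to one. Combining this with the Thom
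conjecture, we find the least number of pairs of parallel tangent
planes on a generic surface in $\R^4$, for every regular homotopy
class and every knot type. We also determine which surfaces deform to
skew branes, that is, to surfaces with no such pair. For
non-orientable surfaces, the answer changes when one assumes
genericity.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A closed surface immersed in $\R^4$ is a \emph{skew brane} if no two
of its tangent planes are parallel. Equivalently, its Gauss map into
the Grassmannian $\G$ of unoriented $2$-planes is injective. Since
$\dim\G=4$, one expects a Gauss map to be \emph{self-transverse}: an
immersion whose only multiple points are finitely many transverse
double points. We prove here that, up to isotopy, homotopy theory
alone decides which self-transverse maps are Gauss maps.

Throughout, $M$ is a closed connected surface, maps are $C^\infty$,
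and $\gamma_F:M\to\G$ is the Gauss map of an immersion $F:M\to\R^4$.
We say that $F$ \emph{deforms} to $F'$ if the two are regularly
homotopic, and are isotopic through embeddings when $F$ is an
embedding.

\begin{thm}\label{thm:main}
Let $F:M\to\R^4$ be an immersion, and let $g:M\to\G$ be a
self-transverse map homotopic to $\gamma_F$. Then $F$ deforms to an
immersion $F'$ with $\gamma_{F'}=\Phi\circ g$, where $\Phi$ is a
diffeomorphism of $\G$ isotopic to the identity.
\end{thm}

Questions about parallel tangent planes thus become questions about
surfaces in a $4$-manifold, and we can answer the basic ones exactly.
Call $F$ \emph{generic} if $\gamma_F$ is self-transverse; this is an
open and dense condition \cite{tt}. Let $\chi$ be the Euler
characteristic of $M$, let $e$ be the normal Euler number of $F$ (an
even integer), and put
\[
\Delta:=|\chi^2-e^2|\ ,\qquad m:=\max\{|\chi|,|e|\}\ .
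\]

\begin{thm}\label{thm:count}
Among the generic immersions to which $F$ deforms, the least number of
unordered pairs of points with parallel tangent planes is
\[
\begin{array}{ll}
\max\left\{\frac14\Delta\,,\ \frac12(\Delta+\chi)-m\right\}
&\text{if $M$ is orientable,}\\[6pt]
\max\left\{0\,,\ \frac12(\Delta+\chi)-m\right\}
&\text{if $M$ is non-orientable.}
\end{array}
\]
\end{thm}

\begin{thm}\label{thm:skew}
Let $F:M\to\R^4$ be an immersion.
\begin{itemize}
\item[(a)] If $M$ is orientable, $F$ deforms to a skew brane if and
only if $e=\pm\chi$. The skew brane can then be taken generic.
\item[(b)] If $M$ is non-orientable, $F$ always deforms to a
$C^\infty$ skew brane.
\item[(c)] If $M$ is non-orientable, $F$ deforms to a \emph{generic}
skew brane if and only if $|e|$ and $|\chi|$ differ by at most one, or
$(\chi,|e|)$ is one of $(0,2)$, $(-2,0)$, $(-3,0)$, $(-4,2)$.
\end{itemize}
\end{thm}

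For instance, there are immersed skew spheres, and every knotted torus
or projective plane is isotopic to a skew one. For an embedded
orientable surface of genus $n$, the minimum in Theorem
\ref{thm:count} is $(n-1)^2$ when $n\le4$, and $(n-1)(2n-5)$ when
$n\ge4$.

The subject began with Segre's skew loops in $\R^3$ \cite{se}. Ghomi
and Solomon found such loops on every closed surface except the
ellipsoids \cite{gs}. White \cite{w} and Tabachnikov \cite{t} excluded
generic skew branes from non-degenerate hyperquadrics, and Sha and
Solomon showed that genericity is irrelevant there \cite{ss}. Parts
(b) and (c) above show that it does matter in general. A Klein bottle
embedded with $e=4$ is isotopic to a skew brane, although every
generic perturbation of that brane has at least four parallel pairs.

For orientable surfaces in $\R^4$, the lower bound $\Delta/4$ is due
to Lai in the embedded case \cite{l}, and to Tabachnikov and Tyurina
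in general \cite{tt}. It gives the necessity in Theorem
\ref{thm:skew}(a). The latter authors also built a skew torus, and an
immersed sphere without oppositely oriented parallel tangent planes.
We know of no other earlier skew surface; the existence question is
raised again in \cite{djrr}. Theorem \ref{thm:count} shows that Lai's
bound is sharp exactly up to genus four. The additional obstruction
comes from gauge theory \cite{km,r}. Prescribing a Gauss map
pointwise, rather than up to isotopy, leads to a system of partial
differential equations, for which see \cite{ho,we}.

The main new steps are Lemmas \ref{lem:lift} and \ref{lem:integrate}.
The first isotopes $g$ until it lies over the Gauss map of a surface
in $\R^3$. The second then produces the fourth coordinate. The idea of
seeking skew branes as graphs over hypersurfaces comes from \cite{gs}
and \cite{tt}, where the hypersurfaces are convex.

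We turn to notation. Write $\R^4=\R^3\x\R$ and $\bk=(0,0,0,1)$, and
let $A\subset\G$ be the surface of planes containing $\bk$. Let
$B\approx\R P^2$ be the space of planes in $\R^3$, with the angle
metric $d$, and let $\pi:E\to B$ be its tautological plane bundle. We
identify $E$ with $\G\setminus A$ by sending a vector $q$ in a plane
$b\in B$ to
\[
\{w+(q\cdot w)\,\bk\colon w\in b\}\ .
\]
Suppose $F=(f,v)$, where $f$ maps to $\R^3$. Wherever $f$ is an
immersion, with Gauss map $\nu$, we have $\gamma_F=(\nu,\nabla v)$.
Here $\nabla v$ is the gradient of $v$ along $f$.

A homotopy from $\gamma_F$ to a map $g$ carries $dF$ to a family of
isomorphisms $T_xM\to g(x)$. We fix such a homotopy, and call an
isomorphism $T_xM\to g(x)$ \emph{coherent} if it lies in the same
component as this one. When $g(x)\in E$, projection identifies $g(x)$
with $\pi g(x)$, so the term applies to isomorphisms
$T_xM\to\pi g(x)$ too.

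\begin{definition}
The map $g$ is \emph{good} if there is a finite set $X\subset M$ with
the following properties. On $M\setminus X$, $g$ is a self-transverse
map into $E$. No point of $X$ shares its image with another point of
$M$. Near each $x\in X$, $g$ is injective, and is the Gauss map of an
embedding $F_x$ with coherent differential. In some coordinate
$z=s+it$ centered at $x$, this embedding has one of two forms:
\begin{itemize}
\item[(I)] $F_x=s\,\bk+t\,\bk_x+u(z)$, where $\bk_x\in\R^3$ is a unit
vector, and $u(z)$ is $z^2$ or $\bar z^2$ in
$\{\bk,\bk_x\}^\perp\approx\C$\,;
\item[(II)] $F_x=(z,\,\operatorname{Re}z^{n+1},\,u(z))$, where
$n\ge1$ and $u$ is real valued.
\end{itemize}
Paths of good maps are always understood to be constant near $X$.
\end{definition}

Type II is needed only for Theorem \ref{thm:skew}(b).

\begin{obs}\label{obs:good}
Any self-transverse map homotopic to $\gamma_F$ can be joined through
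self-transverse maps to a good one, with all points of $X$ of type
{\rm I}.
\end{obs}

\begin{proof}
Make $g$ transverse to $A$, with no double point on $A$, and set
$X=g^{-1}(A)$. For $x\in X$, let $\bk,\bk_x$ be an orthonormal basis
of $g(x)$. A nearby plane is the graph of a linear map
$g(x)\to g(x)^\perp\approx\C$, and the values $(\zeta_1,\zeta_2)$ of
that map on this basis are coordinates in which $A=\{\zeta_1=0\}$. So
near $x$, the surface $g$ is a graph over the $\zeta_1$-plane. The
same holds for the Gauss maps of the two models, where $\zeta_1=2z$ or
$2\bar z$. Parametrize the models by $\zeta_1\circ g$. Exactly one is
then coherent, and we deform $g$ to it through graphs, on a small
disc.
\end{proof}

Given a good map $g$, put $\mu:=\pi\circ g$ on $M\setminus X$. Then
$\mu$ is a local diffeomorphism on a punctured neighborhood of $X$.
Indeed, in either model the projected surface has a second fundamental
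form whose matrix is traceless and non-zero for $z\ne0$. At a point of
type I, let $L_x\subset B$ be the circle of planes containing $\bk_x$.
As $z\to0$, the line $g(z)\cap\R^3$ tends to $\R\bk_x$, so $\mu(z)$
approaches $L_x$. But $\mu(z)\notin L_x$, because $u_s$ and $u_t$ are
independent. At a point of type II, let $L_x:=\{\pi g(x)\}$. With
$L:=\bigcup L_x$, the map $\mu$ is proper over $B\setminus L$.

\begin{obs}\label{obs:moves}
Let $F=(f,v)$ be an immersion with $f$ immersive off $X$, and fix a
compact subset of $M\setminus X$. Adding to $v$ a function, or to $f$
a normal vector field, which is supported in that set and sufficiently
$C^0$-small, deforms $F$ and keeps $f$ immersive off $X$.
\end{obs}

\begin{proof}
Off $X$, both $\R\bk$ and the normal line of $f$ are transverse to
$F$. So the new surface is a small section of a tubular neighborhood
of $F$. In the second case, the new $f$ is likewise a small section of
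an immersed tubular neighborhood of $f$.
\end{proof}

We shall quote three theorems.

\emph{Compression} (\cite[\S4]{rs}; see also \cite[2.4.5]{gr}). A
transverse vector field along a compact surface embedded in
$\R^3\x\R$ can be made equal to $\bk$ by an isotopy of the surface and
the field. The isotopy can be taken $C^0$-small on the surface, and
fixed on a closed set near which the field already equals $\bk$.

\emph{Convex integration} (\cite[2.4.3]{gr}, \cite[Ch.~18]{em},
\cite[Theorem 3.11]{mp}). Consider an open first-order relation on
sections of a vector bundle. Suppose each point of the base has local
coordinates in which the relation is \emph{ample}: when the value and
all partial derivatives but one are fixed, the admissible values of
the remaining derivative form a set each of whose components has full
convex hull. Then every formal solution is homotopic through formal
solutions to a genuine one, with arbitrarily $C^0$-small change of the
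underlying section. This holds relative to a closed set near which the
solution is already genuine, and with parameters. We use it when the
inadmissible values form finitely many affine subspaces of codimension
two.

\emph{The Thom conjecture for $S^2\x S^2$} (\cite{r}, following
\cite{km}). A closed connected oriented surface, smoothly embedded in
$S^2\x S^2$ with bidegree $(a,b)$, $ab\ne0$, has genus at least
$(|a|-1)(|b|-1)$.

\section{Proof of the main theorem}\label{sec:proof}

We will deduce Theorem \ref{thm:main} from the following statement.

\begin{prop}\label{prop:good}
If $g$ is good, then $F$ deforms to an immersion whose Gauss map is
joined to $g$ by a path of good maps.
\end{prop}

Six Lemmas precede its proof, and each retains the notation of those
before it. Write $g=(\mu,q)$ on $M\setminus X$. The first Lemma lets
us cover any $C^0$-small change of $\mu$, away from finitely many
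discs, by an isotopy of $g$.

\begin{lem}\label{lem:tube}
After a small perturbation of $g$, there are a finite set
$Y\supset X$, disjoint closed discs $N_y$ about its points, and
$\rho>0$, such that the following hold, with
$M_0:=M\setminus\bigcup\Int N_y$.
\begin{itemize}
\item[(a)] $Y$ contains the preimages of the double points of $g$. For
$y\in X$, $g$ is given by its model near $N_y$. For $y\in Y\setminus
X$, $\mu$ embeds a neighborhood of $N_y$ as a small disc.
\item[(b)] There is an embedding
\[
\Psi:\{(x,b)\in M_0\x B\colon d(b,\mu(x))\le\rho\}\longrightarrow E
\]
with $\pi\Psi(x,b)=b$ and $\Psi(x,\mu(x))=g(x)$, whose image misses
$g(M\setminus M_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Perturb $g$ so that $d\mu$ vanishes nowhere, and is invertible at the
preimages of the double points. In the bundle $g^*TE$, consider the
tangent planes $T$ of $g$ and the vertical planes $V$. They never
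coincide. We seek a plane field transverse to both.

A local orientation of $M$ orients $T$, and by coherence it orients
$V$. Choose a metric on $g^*TE$, and split the unit bivectors of these
planes into self-dual and anti-self-dual parts $\mathbf t_\pm$ and
$\mathbf v_\pm$. Where it is defined, the bivector
\[
\frac{\mathbf t_++\mathbf v_+}{|\mathbf t_++\mathbf v_+|}
+\frac{\mathbf t_-+\mathbf v_-}{|\mathbf t_-+\mathbf v_-|}
\]
is decomposable, and has positive inner product with the bivectors of
both $T$ and $V$. The plane $H$ orthogonal to it is therefore
transverse to both, and does not depend on the local orientations.

A denominator vanishes only when $T$ and $V$ are complex lines for one
orthogonal complex structure. Being distinct, they are then
transverse, so $d\mu$ is invertible. As $GL_4$ acts on transverse
pairs with open orbits, such vanishing has codimension two for a
generic metric. Thus $H$ is defined off a closed discrete set of
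regular points of $\mu$ in $M\setminus X$. Choose the discs $N_x$,
$x\in X$, with boundaries missing this set. Add to $X$ the finitely
many remaining points of the set, and the preimages of the double
points. Small discs about the new points give (a).

Using the natural connection on $E$, regard $H_x$ as the graph of a
linear map $P_x:T_{\mu(x)}B\to\mu(x)$. Let $\Psi(x,\exp w)$ be the
parallel translate of $q(x)+P_xw$ along the geodesic with initial
velocity $w$. This is a local diffeomorphism along the graph of $\mu$,
and is injective on that graph, over a neighborhood of $M_0$. So (b)
holds for small $\rho$.
\end{proof}

\begin{lem}\label{lem:compress}
After a deformation, $F=(f,v)$ has Gauss map $g$ near $X$, and $f$ is
an immersion off $X$. Its Gauss map $\nu$ is joined to $\mu$ by a
homotopy which is constant near the discs $N_y$.
\end{lem}

\begin{proof}
For $y\in Y\setminus X$, compose $\mu$ near $N_y$ with the inverse
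Gauss map of a piece of a sphere or of a saddle. Their curvatures have
opposite signs, so one choice gives an embedding $f_y$ with Gauss map
$\mu$ and coherent differential. Put $F_y=(f_y,0)$. Cutting off $q$ to
zero near these discs gives a map $g^\flat$, homotopic to $g$ and with
the same projection $\mu$, which equals $\gamma_{F_y}$ near $N_y$ for
every $y\in Y$.

By coherence, the track of $y$ under the homotopy from $\gamma_F$ to
$g^\flat$ is covered by a path of monomorphisms $T_yM\to\R^4$ from
$dF$ to $dF_y$. Shrink $F|N_y$, turn it along this path, and extend to
a deformation of $F$. In this way we make $F$ agree with a translated
dilate of $F_y$ near each $N_y$. The tracks of the points $y$ are now
contractible loops, so we can take the homotopy from $\gamma_F$ to
$g^\flat$ to be constant near the discs.

Suppose $F$ is an embedding. On $M_0$, the vector $\bk$ is transverse
to the planes $g^\flat$. Carry it back along the homotopy to a field
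transverse to $F$, and apply the compression theorem, fixing a collar
of $\partial M_0$. Being small, the isotopy avoids the discs. It
yields a new $F$, and a homotopy of planes with transverse unit
vectors $\mathbf n_t$, from $(\gamma_F,\bk)$ to $(g^\flat,\bk)$.
Multiplication by the quaternion $\bk\,\mathbf n_t^{-1}$ turns this
into a homotopy from $\gamma_F$ to $g^\flat$ inside $E$, which we
project to $B$.

If $F$ is only an immersion, carry $dF$ along the homotopy and project
it to $\R^3$. The Smale--Hirsch theorem \cite{hi} deforms the
resulting monomorphism on $M_0$ to the differential of an immersion
$f$, relative to a collar. By the same theorem, $(f,v)$ is regularly
homotopic to $F$.
\end{proof}

We next reroute the homotopy, so that each track passes through one of
finitely many ``gates'' before it can leave the domain of $\Psi$.

\begin{lem}\label{lem:gates}
There are a smooth homotopy $\mu_t:M_0\to B$ from $\mu_0=\mu$ to
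$\mu_1=\nu$, constant near $\partial M_0$, finitely many closed discs
$O_i\subset\Int M_0$, times $t_i\in(0,1)$, and distinct points
$b_i\in B$, such that:
\begin{itemize}
\item[(a)] Each $b_i$ is a regular value of $\mu$, lies outside
$L\cup\mu(\partial M_0)$, and has no double point of $g$ above it.
\item[(b)] For $x\in O_i$, the track $t\mapsto\mu_t(x)$ meets $b_i$ at
time $t_i$ and at no other time. Near $t_i$ it is an immersed arc
independent of $x$. For $t\le t_i$, we have
$d(\mu_t(x),\mu(x))<\rho/2$.
\item[(c)] For $x\notin\bigcup\Int O_i$, that inequality holds for all
$t$.
\end{itemize}
\end{lem}

\begin{proof}
Start with a smooth homotopy from Lemma \ref{lem:compress}. Cover its
support by the interiors of discs $O_i\Subset O_i'\Subset O_i''$ in
$\Int M_0$, of diameter less than $\eta$, and pick $x_i\in O_i$. The
tracks of the points of $O_i$ sweep out area $O(\eta)$. So for small
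$\eta$, we can choose distinct points $b_i$ satisfying (a), different
from all the $\mu(x_j)$, such that $b_i$ misses these tracks and
\[
\rho/8<d(b_i,\mu(x_i))<\rho/4\ .
\]
In the $\rho/4$-ball about $\mu(x_i)$, take a smooth closed disc $Z_i$
whose boundary contains $\mu(x_i)$ and $b_i$, and which contains no
other $b_j$.

Now define a homotopy from $\mu$ to itself, supported in $O_i''$.
First contract $\mu(O_i')$ to $\mu(x_i)$, moving points by $O(\eta)$.
Next let all points of $O_i$ run together once around $\partial Z_i$,
while those of $O_i'\setminus O_i$ run around loops in $Z_i$ that
shrink to constants near $\partial O_i'$. Then undo the contraction.
Perform these homotopies in succession, and follow them by the
original one. For $j\ne i$, the $j$th one keeps the track of
$x\in O_i$ in $Z_j$ or within $O(\eta)$ of $\mu(x)$, hence away from
$b_i$. Both (b) and (c) follow.
\end{proof}

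The next Lemma is a version of the holonomic approximation theorem of
Eliashberg and Mishachev \cite[Chs.~3--4]{em}, with control on the
whole surface in the spirit of \cite{ag}. We prove the form we need.

\begin{lem}\label{lem:wiggle}
Let $\Gamma$ be the $1$-skeleton of a smooth triangulation of $M_0$,
and let $\delta>0$. Then $F$ deforms, with support in $\Int M_0$, to
$(f',v)$, where $f'$ is an immersion off $X$ whose Gauss map $\nu'$
satisfies
\[
d\big(\nu'(x),\,\mu_{\tau(x)}(x)\big)<\delta\qquad(x\in M_0)\ .
\]
Here $\tau:M_0\to[0,1]$ is smooth, and vanishes near a piecewise
smooth graph $h(\Gamma)$, for some homeomorphism $h$ of $M_0$ that
moves points less than $\delta$.
\end{lem}

\begin{proof}
We start with a claim. Let $\omega$ be a $1$-form, with values in a
flat Euclidean line bundle, on a neighborhood $U$ of a finite graph in
a Riemannian surface. Suppose $|\omega|\le3\eta$, and let
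$0<\eps<\eta$. Then, after an arbitrarily $C^0$-small isotopy of the
graph, there is an arbitrarily $C^0$-small section $\psi$, compactly
supported in $U$ and near the support of $\omega$, such that
\begin{equation}\label{eqn:claim}
|d\psi|\le C\eta\ \text{ everywhere},\qquad
|d\psi-\omega|\le C\eps\ \text{ on the graph}.
\end{equation}
Here and below, $C$ stands for various absolute constants.

To see this, first arrange that $|\omega(T)|<\eps$ for all unit
tangents $T$ to the edges. Near a vertex, squeeze the edges toward the
kernel of $\omega$. The inequality can then fail only on finitely many
arcs transverse to $\ker\omega$. Replace each of these by a fine
sawtooth whose sides nearly follow $\ker\omega$, and count its corners
as vertices.

Fix a cutoff function $\phi$, equal to $1$ on $[-\frac12,\frac12]$ and
supported in $[-1,1]$. In normal coordinates $y$ about each vertex
$p$, put $\psi_0=\phi(|y|/r)\,\omega_p(y)$. For small $r$, we have
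$|d\psi_0|\le C\eta$ everywhere, $|d\psi_0(T)|\le C\eps$ on the edges,
and $|\omega-d\psi_0|<\eps$ near the vertices. It remains to correct
the normal component of $\omega-d\psi_0$ along each edge. Approximate
it within $\eps$ by a function $\beta$ which vanishes near the
vertices, and add $\beta\,n\,\phi(n/r')$, where $n$ is signed distance
from the edge. For $r'\ll r$, this gives (\ref{eqn:claim}).

Now choose $1=s_0>\dots>s_N=0$ so that every track moves less than
$\eta$ between consecutive times. We construct immersions $f_j$, with
Gauss maps $\nu_j$, and graphs $\Gamma_j$ with open neighborhoods
$U_j$, such that
\[
d(\nu_j,\mu_{s_j})<\eta\quad\text{on }U_j\ .
\]
Start with $f$, $\Gamma$ and $M_0$. Over $U_j$, the plane
$\mu_{s_{j+1}}$ is the graph over $\nu_j$ of a $1$-form $\omega$ with
values in the normal bundle of $f_j$. It vanishes near $\partial M_0$,
and $|\omega|\le3\eta$ in the metric induced by $f_j$. Apply the claim
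to obtain $\Gamma_{j+1}$ and $\psi$, and put $f_{j+1}=f_j+\psi$. This
deforms $F$, by Observation \ref{obs:moves}. If $\eps$ and $|\psi|$
are small enough, then $d(\nu_{j+1},\mu_{s_j})\le C\eta$ on $U_j$, and
the required inequality holds on a neighborhood $U_{j+1}\Subset U_j$
of $\Gamma_{j+1}$.

Finally set $f'=f_N$, so that $\nu'=\nu_{j+1}$ on
$U_j\setminus U_{j+1}$. Choose $\tau$ with values in $[s_{j+1},s_j]$
there, and with $\tau=0$ on $U_N$. Taking $\eta$ and the isotopies
small completes the proof.
\end{proof}

The map $\nu'$ is generally far from $\mu$. But it strays only on
disjoint small discs, and this allows $g$ to follow it.

\begin{lem}\label{lem:lift}
For a suitable triangulation and small $\delta$, there is a path of
good maps from $g$ to a map $g'$ with $\pi\circ g'=\nu'$.
\end{lem}

\begin{proof}
We first reserve room for each $O_i$ far out in the fibers of $E$.
Near $b_i$, the tracks of $O_i$ fill only an arc. So we can choose
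$c_i\in B\setminus L$ which misses these tracks and all the $b_j$. Let
$p_i$ be a unit normal to the plane $c_i$. For
$w\in S^2\setminus\{\pm p_i\}$, let $n_i(w)$ be the normalized
projection of $p_i$ to $w^\perp$. Embed $O_i$ in the rectangle
$[R_i,R_i+1]\x[\eta,2\eta]$ by a map $(r,\vartheta)$, and define
\[
\Psi_i(x,w):=r(x)\big(\cos\vartheta(x)\;n_i(w)
+\sin\vartheta(x)\;w\x n_i(w)\big)\in w^\perp\ .
\]
For small $\eta>0$, this is an injective immersion of
$O_i\x(S^2\setminus\{\pm p_i\})$ into $E$, since replacing $w$ by $-w$
reverses the second term.

The line in which the plane $\Psi_i(x,w)\in\G$ meets $\R^3$ makes an
angle at most $2\eta$ with $c_i$. On the other hand, $|q|$ is large
only near a point $y\in X$ of type I. There the corresponding line is
near $\R\bk_y$, which does not lie in $c_i$. So for small $\eta$, and
large, well separated $R_i$, the images of the $\Psi_i$ miss $g(M)$,
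the image of $\Psi$, and one another.

Choose small coordinate squares
$Q_i=[-1,1]^2\subset 2Q_i=[-2,2]^2$ about $b_i$, and $\kappa>0$, so
that for $x\in O_i$,
\begin{equation}\label{eqn:gate}
\mu_t(x)=\big((t-t_i)/\kappa,\,0\big)\ \text{ if }|t-t_i|\le2\kappa\ ,
\qquad\mu_t(x)\notin2Q_i\ \text{ otherwise.}
\end{equation}
We take the $2Q_i$ disjoint, of diameter less than $\rho/10$, missing
all the $c_j$, and consisting of points that satisfy Lemma
\ref{lem:gates}(a). Then $V_i:=M_0\cap\mu^{-1}(2Q_i)$ is a finite
union of disjoint squares, and misses $O_i$. Lift $\mu_t|O_i$ to a
homotopy into $S^2$. Its values near time $t_i$ select a lift
$w_i:Q_i\to S^2$. Choose the orientation of the embedding
$(r,\vartheta)$ so that $\Psi(\cdot,b)$ and $\Psi_i(\cdot,w_i(b))$
embed $O_i$ in the fiber over $b\in Q_i$ with the same orientation.

Apply Lemma \ref{lem:wiggle} to a fine triangulation which has the
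$V_i$ as subcomplexes. In each component of $M_0\setminus h(\Gamma)$,
choose a smooth closed disc, large enough that $\tau$ is supported in
the union of the interiors of these discs. Call them \emph{cells}. If
the mesh and $\delta$ are small, then $\mu$ maps each cell to a set of
diameter less than $\rho/10$. Moreover, by Lemma \ref{lem:gates}(c),
each cell either lies in some $O_i$, or has
$d(\mu_t,\mu)<\rho/2$ on it for all $t$. Assign each cell of the first
kind to one such $i$, and let $D_i$ be the union of the cells assigned
to $i$. Every cell lies inside or outside $h(V_i)$, and $D_i$ lies
outside.

Over $Q_i$, we now move $D_i$ from $\Psi$ to $\Psi_i$. In the fiber
over $b\in Q_i$, consider the following \emph{obstacles}:
\begin{itemize}
\item the points of $g(M\setminus M_0)$;
\item the discs $\Psi_j(O_j,\pm w_i(b))$, for $j\ne i$;
\item the discs $\Psi(D,b)$, where $D$ is a component of $h(V_i)$, or
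a cell outside $h(V_i)\cup D_i$ such that $\Psi$ is defined on
$D\x Q_i$.
\end{itemize}
Together with $\Psi(D_i,b)$ and $\Psi_i(D_i,w_i(b))$, these form
finitely many disjoint points and discs, varying smoothly with $b$. By
isotopy extension, they are all constant in some smooth trivialization
$E|Q_i\approx Q_i\x\R^2$. The complement of the obstacles in $\R^2$ is
connected, so our two equally oriented embeddings of $D_i$ are
isotopic there. Using the first coordinate of $Q_i$ as the time of
this isotopy, we obtain an embedding
\[
\Lambda_i:D_i\x Q_i\to E\ ,\qquad\pi\Lambda_i(x,b)=b\ ,
\]
which avoids the obstacles. It equals $\Psi(x,b)$ near the left side
of $Q_i$, and $\Psi_i(x,w_i(b))$ near the right side.

Consider any smooth maps $\lambda:M_0\to B$ and $\theta:M_0\to[0,1]$
such that $\theta$ is supported in the interiors of the cells,
$\lambda=\mu$ near $\partial M_0$, and
$d(\lambda(x),\mu_{\theta(x)}(x))<\delta$. On $D_i$, let
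$\tilde\lambda$ be the lift of $\lambda$ to $S^2$ near the lift of
$\mu_\theta$. Define
\[
g_{\lambda,\theta}(x):=
\begin{cases}
\Lambda_i(x,\lambda(x))&\text{if }x\in D_i,\ \lambda(x)\in Q_i\ ,\\
\Psi_i(x,\tilde\lambda(x))&\text{if }x\in D_i,\ \lambda(x)\notin Q_i,\
\theta(x)>t_i\ ,\\
\Psi(x,\lambda(x))&\text{at all other points of }M_0\ ,
\end{cases}
\]
and extend by $g$. For small $\delta$ these expressions are defined.
In particular, $d(\lambda,\mu)<\rho/2+\delta$ wherever we use $\Psi$.
They also fit together smoothly. For if $x\in D_i$, then
(\ref{eqn:gate}) puts $\lambda(x)$ inside $Q_i$ when $\theta(x)=t_i$.
It allows $\lambda(x)\in\partial Q_i$ only on the left side with
$\theta(x)<t_i$, or on the right side with $\theta(x)>t_i$. Since
$x\mapsto(x,\lambda(x))$ is an embedding, $g_{\lambda,\theta}$
immerses $M_0$.

It has no new double points. Points governed by $\Psi$ or the $\Psi_j$
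cannot collide with each other, or with $g(M\setminus M_0)$. Nor can
two points governed by the $\Lambda_j$. Finally, a point lying over
$Q_i$ and not governed by $\Lambda_i$ is mapped into an obstacle.
This is immediate for points of cells, and for points outside $M_0$.
At any other such point, $\mu(x)$ lies within $\delta$ of $Q_i$, so
$x\in h(V_i)$.

Thus $g_{\lambda,\theta}$ is good. Starting at $g_{\mu,0}=g$, take
$(\lambda,\theta)=(\mu_{s\tau},s\tau)$ for $0\le s\le1$. Then keep
$\theta=\tau$, and move $\lambda$ to $\nu'$ along short geodesics.
This is the desired path.
\end{proof}

\begin{lem}\label{lem:integrate}
Let $F=(f,v)$, where $f$ is an immersion off $X$ with Gauss map $\nu$.
Let $g=(\nu,q)$ be good, and equal to $\gamma_F$ near $X$. Suppose
$d\nu$ is invertible at the preimages of its double points. Then $F$
deforms to an immersion whose Gauss map is joined to $g$ by a path of
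good maps.
\end{lem}

\begin{proof}
Write $\omega:=q\cdot df$. Our goal is to achieve $\omega=dv$. We do
so first over a neighborhood of a graph in $B$, and then over its
complement.

The critical set of $\nu$ is compact in $M\setminus X$. Perturb $f$
slightly near it, keeping $\omega$ fixed, so that $\nu$ has only folds
and cusps \cite{bw}. Small rotations of pieces of the surface then put
the curve of critical values in general position with respect to
itself and $L$. Let $K\subset B$ be the union of that curve, $L$, and
the projections of the double points. Remove small open discs about
$X$, near whose closures $\omega=dv$. What remains of $\nu^{-1}(K)$ is
a finite graph $\Gamma$, possibly with isolated vertices. We include
among its vertices the preimages of the singular points of $K$, of the
projected double points, and of the $L_x$ of type II. Each open edge
then consists of regular points or of fold points, and after
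subdivision $\nu$ embeds it. Given $\eps>0$, subdivide further so that
$\int|\omega-dv|<\eps$ on each edge.

We shall often add to $q$ a section of the form $\varsigma\circ\nu$,
where $\varsigma$ is a section of $E$, with compact support in an open
set which $g$ embeds. Such a \emph{translation} keeps that set
embedded. When it is $C^0$-small, it creates no collision with sheets
that were disjoint from it.

\emph{Step 1: Vertices.} We make $\omega$ exact near any given point
$x_0\notin X$, by an arbitrarily $C^0$-small change through good maps.
If $g(x_0)$ is not a double point, choose a function $v_0$ so that
$\nabla v_0-q$ vanishes at $x_0$, together with its covariant
derivative along $\ker d\nu$. This prescribes at most one row of the
Hessian. Then
\[
\nabla v_0-q=\varsigma\circ\nu+O(|x-x_0|^2)\ ,
\]
where $\varsigma$ vanishes at $\nu(x_0)$. Translate by a cutoff of
$\varsigma$, and then add a cutoff of the remainder on a much smaller
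disc. The latter change is $C^1$-small.

At a double point, the two sheets are local sections $q_1,q_2$ of $E$
whose difference has a non-degenerate zero. Choose gradients
$q_1',q_2'$ with the same values there, whose difference has a
non-degenerate zero of the same sign. For this, take one Hessian zero,
and the other with determinant of the appropriate sign. Translate both
sheets by the same section to make $q_2=q_2'$ nearby. Now $q_1'-q_2'$
is the product of $q_1-q_2$ with a $GL_2^+$-valued function. Multiply
$q_1-q_2$ by a path of such functions, equal to the identity off a
tiny disc, to make $q_1=q_1'$ nearby.

Do this at every vertex, and normalize the local primitive to equal
$v$ at that vertex.

\emph{Step 2: Periods.} We next make $\int(\omega-dv)$ vanish on each
edge. Pick an interior point $x_0$, with unit tangent $T$, and
trivialize $E$ near $\nu(x_0)$. Let $J$ be a short subarc about $x_0$.
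Over $\nu(J)$, the rest of $g(M)$ stays near finitely many points of
the fiber, all different from $q(x_0)$. This holds even when
$\nu(J)\subset L_x$, because $\nu$ avoids $L_x$ near $x$.

Choose a smooth path $c:[0,\infty)\to\R^2$ with $c(0)=0$, such that
$q(x_0)+c$ avoids those points and is eventually a ray in the
direction $\pm df(T)$. Translate by $c(\lambda\phi)$, where
$\lambda\ge0$, and $\phi$ is a bump function about $\nu(x_0)$ whose
support meets the image of the edge inside $\nu(J)$. For any bounded
range of $\lambda$, we avoid collisions by making that support thin
across $\nu(J)$. As $\lambda\to\infty$, the integral tends to
$\pm\infty$. So it vanishes for one choice of sign and some $\lambda$.
The change in the integrand is bounded on one side, independently of
$\lambda$ and $J$. Hence, if $J$ is short, the integrals of
$\omega-dv$ over subarcs of the edge stay below $3\eps$ in absolute
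value.

\emph{Step 3: Edges.} We can now extend the primitives at the ends of
an edge to a function $v'$ near the edge, with $dv'=\omega$ at every
point of the edge, and $|v'-v|<4\eps$. On a regular edge, interpolate
from $\omega$ to $dv'$ in a thin strip. The strip remains a graph over
$B$.

A fold edge requires more care. Take a compact subarc whose ends lie
where $\omega$ is already exact, and coordinates along it in which
$\nu(s,t)=(s,t^2)$. Then $g$ embeds a thin strip about $t=0$ precisely
when $\partial_tq\ne0$ on $t=0$. Equivalently, the functions
\[
\alpha:=(\nabla_t\,\omega)(\partial_s)\ ,\qquad
\beta:=(\nabla_t\,\omega)(\partial_t)
\]
have no common zero there, where $\nabla$ is the Levi-Civita
connection of $f$. Put $\alpha':=(\nabla_s\,\omega)(\partial_t)$. It
agrees with $\alpha$ near the ends.

By a $C^1$-small change which fixes $\omega$, $\alpha$ and $\alpha'$
on the edge, arrange that $\beta$ has only finitely many zeros near
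the support of $\alpha-\alpha'$. Near each of them, make a $C^0$-small
translation adding $k(s)\,dt$ to $\omega$ along the edge, where $k=0$
and $k'=\alpha-\alpha'$ at the zero. This leaves $\alpha$, $\beta$ and
the integrals of Step 2 unchanged, and makes $\alpha'=\alpha$ wherever
$\beta=0$. Now choose $v'$ as above, with
$\Hess v'(\partial_t,\partial_t)=\beta$ on the edge. For $dv'$, the
pair $(\alpha,\beta)$ becomes $(\alpha',\beta)$, and no convex
combination of these two pairs vanishes. Interpolate from $\omega$ to
$dv'$ in a thin strip, using a cutoff which is even in $t$. The
quotient $(q(s,t)-q(s,-t))/2t$ then changes by convex combination, and
so never vanishes. The strip therefore stays embedded.

The functions $v'$ agree near the vertices. Extend them to $M$, with
$v'=v$ on the removed discs and $|v'-v|<4\eps$ everywhere. For small
$\eps$, Observation \ref{obs:moves} lets us replace $v$ by $v'$. Now
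$\omega=dv$ near $\nu^{-1}(K)\cup X$. So the set where $\omega\ne dv$
lies over a compact subset of the interior of some compact surface
$\Omega\subset B\setminus K$.

\emph{Step 4: Convex integration.} Over each component of
$B\setminus K$, the map $\nu$ is a finite covering. Locally,
parametrize its sheets $f_1,\dots,f_N$ by a common unit normal. If
$h_j$ is the support function of $f_j$, then
\[
R_j:=df_j=\Hess h_j+h_j\,\mathrm{Id}
\]
is symmetric and invertible, and $q_j=R_j^{-1}\omega_j$ when we
identify vectors and covectors on the sphere. Proportionality of $R_i$
and $R_j$ is a condition of codimension two on the $2$-jets of $h_i$
and $h_j$. Perturbing the support functions changes $f$ slightly and
does not change $\nu$. By Thom's transversality theorem, we may thus
assume that proportionality occurs over only finitely many points of
$\Omega$. Step 1, and a $C^0$-small change of $v$, give $\omega=dv$
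near their preimages. Remove these points from $\Int\Omega$.

Over what remains, regard $v$ as a section $(v_1,\dots,v_N)$ of a
vector bundle, and consider the open relation
\begin{equation}\label{eqn:relation}
R_i^{-1}dv_i\ne R_j^{-1}dv_j\qquad(i\ne j)\ .
\end{equation}
Since $g$ has no double point here, $(v,\omega)$ is a formal solution,
genuine outside a compact set. None of the operators $R_jR_i^{-1}$
with $i\ne j$ is scalar. So each point has local coordinates whose
differentials are eigenvectors of none of them. Varying one partial
derivative replaces each $\omega_j$ by $\omega_j+r_j\xi$, where $\xi$
is such a differential and $r\in\R^N$. As $R_i^{-1}\xi$ and
$R_j^{-1}\xi$ are independent, (\ref{eqn:relation}) fails only when
$r$ lies in one of finitely many affine subspaces of codimension two.

Convex integration now gives a compactly supported homotopy to a
genuine solution, with $C^0$-small change of $v$. That homotopy is a
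path of good maps, and the change of $v$ deforms $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good} and Theorem
\ref{thm:main}]
Lemmas \ref{lem:tube}--\ref{lem:lift} deform $F$, and move $g$ through
good maps, until the hypotheses of Lemma \ref{lem:integrate} hold.
This proves the Proposition.

For the Theorem, apply Observation \ref{obs:good} first. We obtain a
path of self-transverse maps from $g$ to $\gamma_{F'}$, where $F$
deforms to $F'$. Self-transverse maps of a closed surface into a
$4$-manifold are stable \cite[Ch.~III]{gg}, so
$\gamma_{F'}=\Phi\circ g\circ\varphi$, with $\Phi$ and $\varphi$
isotopic to the identity. Replace $F'$ by $F'\circ\varphi^{-1}$.
\end{proof}

\section{Parallel tangent planes}

The Grassmannian of oriented planes is $S^2\x S^2$, and $\G$ is its
quotient by $\sigma(x,y)=(-x,-y)$. Let $\widetilde M$ be the
orientation cover of $M$, which is disconnected when $M$ is
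orientable. The Gauss map lifts to an equivariant map
$\widetilde M\to S^2\x S^2$. With suitable sign conventions, this lift
has bidegree $(\chi+e,\,\chi-e)$; see \cite{cs,ho,tt}.

The bidegree determines the equivariant homotopy class. Indeed, the
only obstruction to an equivariant homotopy between two maps
$\widetilde M\to S^2$ lies in $H^2(M;\Z^{w_1})\approx\Z$, and a
generator changes the degree by two. Put
\[
a:=|\chi+e|\ ,\qquad b:=|\chi-e|\ ,
\]
so that $ab=\Delta$, $a+b=2m$, and $a\equiv b\equiv\chi\pmod2$. The
antipodal map on either factor commutes with $\sigma$ and changes the
sign of one degree. To construct maps homotopic to $\gamma_F$, it
therefore suffices to construct equivariant maps of bidegree $(a,b)$.

We can \emph{resolve} a transverse double point, replacing two discs
by an annulus which respects the orientations upstairs. This preserves
the bidegree and lowers the Euler characteristic by two. So does
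adding a small trivial handle. The surfaces below are equivariant
versions of the usual resolved grids in $S^2\x S^2$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Both expressions vanish when $\Delta=0$, so for the lower bounds we
assume $\Delta\ne0$. Let $F$ be generic, with $N$ parallel pairs. If
$M$ is non-orientable, $\widetilde M$ is connected, has genus
$1-\chi$, and is immersed with $2N$ double points. Resolve them all.
The Thom conjecture gives
\[
1-\chi+2N\ \ge\ (a-1)(b-1)=\Delta-2m+1\ ,
\]
as required.

If $M$ is orientable, its oriented Gauss map has bidegree
$(\pm a/2,\pm b/2)$. Its intersection number with its $\sigma$-image
is $\pm\Delta/2$. So, as in \cite{l,tt}, the number $N_-$ of
oppositely oriented pairs is at least $\Delta/4$. The remaining $N_+$
pairs are the double points of the oriented Gauss map. Hence
\[
1-\tfrac12\chi+N_+\ \ge\ \big(\tfrac12a-1\big)\big(\tfrac12b-1\big)
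=\tfrac14\Delta-m+1\ .
\]
Adding the two bounds, and using $N_+\ge0$, gives the assertion.

By Theorem \ref{thm:main}, it remains to find self-transverse maps
$M\to\G$ of bidegree $(a,b)$ which attain these bounds.

Suppose $a$ and $b$ are even and non-zero. Project to $\G$ a generic
collection of $a/2$ spheres $S^2\x\{y\}$ and $b/2$ spheres
$\{x\}\x S^2$. These $m$ spheres meet in $\Delta/4$ \emph{direct}
double points $(x,y)$, and $\Delta/4$ \emph{opposite} ones $(-x,y)$.
Resolve $m-1$ direct ones to obtain a single sphere. Resolving more
direct ones keeps it orientable, while resolving an opposite one makes
it non-orientable. To reach Euler characteristic $\chi$ takes
$m-\chi/2$ resolutions in all, and leaves $(\Delta+\chi)/2-m$ double
points. If $M$ is orientable we resolve only direct points; otherwise
we include an opposite one. Should the available points run out, we
finish with trivial handles. Then $\Delta/4$ double points remain in
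the orientable case, and none in the other.

Suppose $a$ and $b$ are odd. The diagonal of $S^2\x S^2$ projects to a
projective plane. Add $(a-1)/2$ and $(b-1)/2$ spheres as above. Each
meets the projective plane once. Altogether we have $(\Delta-1)/2$
double points and Euler characteristic $2m-1$. Resolve the $m-1$
points on the projective plane, and then continue as before. This
leaves $\max\{0,(\Delta+\chi)/2-m\}$ double points.

Finally, suppose $\Delta=0$. The $m$ spheres of the first construction
are then disjoint. Join them into one by thin tubes which respect
their orientations and lift to tubes between the chosen spheres in
$S^2\x S^2$. If $m=0$, use a small sphere instead. If $M$ is
non-orientable, add a tube whose lift joins this sphere to its
$\sigma$-image, again respecting orientations upstairs. Trivial
handles complete an embedding of $M$.
\end{proof}

The Thom conjecture does not constrain surfaces with a knotted
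singular point. To exploit this, we need such points on Gauss maps.
Use the gradients of two functions on $\C$ as coordinates
$(\zeta_1,\zeta_2)\in\C^2$ for the tangent planes of their graph.

\begin{lem}\label{lem:knot}
For every oriented knot, there is a $C^\infty$ embedding
$z\mapsto(z,\operatorname{Re}z^{n+1},u(z))$ whose Gauss map is
injective, and carries the unit disc properly into a bidisc in $\C^2$,
with that knot as its boundary.
\end{lem}

\begin{proof}
The Gauss map is $\big((n+1)\bar z^n,\nabla u\big)$. By Alexander's
theorem and stabilization, our knot is a closed braid
$\big((n+1)e^{-in\theta},\beta(\theta)\big)$ with $n$ odd. Here the
braid condition says that
\begin{equation}\label{eqn:braid}
\beta(\theta+2\pi j/n)\ ,\quad j=0,\dots,n-1,\quad\text{are distinct.}
\end{equation}
For each $\kappa\ge2$, we seek an isotopic braid of the form
\[
\beta_\kappa=e^{i\theta}(\kappa w_\kappa+iw_\kappa')\ ,
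\]
with $w_\kappa(\theta)$ real. Condition (\ref{eqn:braid}) is an open
relation on the $n$ branches of $w_\kappa$ over the circle of values
of $e^{in\theta}$, and $\beta$ provides a formal solution. Since $n$
is odd, the vectors $ie^{i(\theta+2\pi j/n)}$ are pairwise
independent. So the forbidden derivatives again form affine subspaces
of codimension two. Convex integration with parameters, applied on
successive compact intervals of $\kappa$, gives a smooth family
$w_\kappa$.

Write $z=e^{-t+i\theta}$, and set
\[
u:=\exp\Big(-\int_0^t\kappa(s)\,ds\Big)\,w_{\kappa(t)}(\theta)\ ,
\]
where $\kappa(t)=2$ for $t\le1$, and $\kappa(t)$ increases to
infinity. On each circle, $\nabla u$ is a positive constant multiple
of
$\beta_\kappa-\dot\kappa\,e^{i\theta}\,\partial w_\kappa/\partial\kappa$.
Let $\kappa$ increase so slowly that this always satisfies
(\ref{eqn:braid}), and that each derivative of $w_{\kappa(t)}(\theta)$
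in $(t,\theta)$ is $O(e^t)$. The exponential factor decays faster than
any power of $|z|$, so $u$ extends smoothly to the origin. The Gauss
map is injective by (\ref{eqn:braid}). For the bidisc, take
$|\zeta_1|\le n+1$, $|\zeta_2|\le R$, with $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
If $M$ is orientable and $\Delta\ne0$, the intersection number used
above forces a parallel pair, whether or not $F$ is generic. If
$\Delta=0$, Theorem \ref{thm:count} gives a generic skew brane. This
proves (a).

For (c), put $k:=\min\{a,b\}=\big||e|-|\chi|\big|$. Theorem
\ref{thm:count} gives a generic skew brane when $k=0$, and otherwise
exactly when
\[
(k-1)\,(|e|+|\chi|-1)\le1-\chi\ .
\]
This always holds for $k=1$. For $k\ge2$, it forces $\chi\le0$, and
the right side becomes $1+|\chi|$. If $k=2$, it reads $|e|\le2$,
giving $(0,2)$, $(-2,0)$ and $(-4,2)$. If $k\ge3$, it implies
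$2|e|+|\chi|\le3$. This leaves only $(-3,0)$, which does satisfy it.

For (b), we may assume $ab\ne0$. Regard each factor $S^2$ as
$\C\cup\{\infty\}$, so that $\sigma(x,y)=(-1/\bar x,-1/\bar y)$. If
$b$ is odd, take the $\sigma$-invariant curve $y=x^b$. If $b$ is even,
take $y=2x^{b/2}$ together with its $\sigma$-image; these meet only at
$(0,0)$ and $(\infty,\infty)$. Raise the bidegree to $(a,b)$ by adding
spheres $y=\eps_j$, with $\eps_j$ small and distinct, and their
$\sigma$-images.

All intersections lie in the ball $|x|^2+|y|^2<\frac14$ or in its
$\sigma$-image. These two balls are disjoint, and project to one ball
$W\subset\G$. Outside $W$, our configuration consists of disjoint
discs, together with one M\"obius band ($b$ odd) or one annulus ($b$
even). Join their boundary circles into a single knot, using a tree of
bands in a collar of $\partial W$ which respect the orientations
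upstairs. The result is a punctured projective plane or Klein bottle.
Trivial handles turn it into $M$ minus a disc, embedded outside $W$.

Any map of the missing disc into $W$ completes this to a map of
bidegree $(a,b)$, since we have changed the original cycle only inside
balls. After adjusting signs, it is homotopic to $\gamma_F$. Carry $W$
by an isotopy of $\G$ onto a bidisc in our chart $\C^2$, with rounded
corners. Planes in that chart are oriented by projection to the
$z$-plane, so coherence orients the missing disc, and hence the knot.
Apply Lemma \ref{lem:knot} to this oriented knot. After a further
isotopy, we can fill in the disc with the Gauss map found there.

We now have a smooth injective map $g:M\to\G$, homotopic to
$\gamma_F$, which is an immersion except at one coherent point of type
II. The proof of Observation \ref{obs:good} makes $g$ good, keeping it
injective and leaving it unchanged near that point. The number of
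double points is constant along a path of good maps. Proposition
\ref{prop:good} therefore deforms $F$ to a skew brane.
\end{proof}

\begin{thebibliography}{DJRR}

\bibitem[AG]{ag} D.~\'Alvarez-Gavela, {\it Refinements of the
holonomic approximation lemma}, Algebr. Geom. Topol. 18 (2018),
2265--2303.

\bibitem[BW]{bw} D.~Bleecker \& L.~Wilson, {\it Stability of Gauss
maps}, Illinois J. Math. 22 (1978), 279--289.

\bibitem[CS]{cs} S.-S.~Chern \& E.~Spanier, {\it A theorem on
orientable surfaces in four-dimensional space}, Comment. Math. Helv.
25 (1951), 205--209.

\bibitem[DJRR]{djrr} W.~Domitrz, S.~Janeczko, P.~de M.~Rios \&
M.A.S.~Ruas, {\it Singularities of affine equidistants: extrinsic
geometry of surfaces in 4-space}, arXiv:1506.04027.

\bibitem[EM]{em} Y.~Eliashberg \& N.~Mishachev, {\bf Introduction to
the $h$-Principle}, Graduate Studies in Mathematics 48, AMS 2002.

\bibitem[GG]{gg} M.~Golubitsky \& V.~Guillemin, {\bf Stable Mappings
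and Their Singularities}, Springer-Verlag 1973.

\bibitem[Gr]{gr} M.~Gromov, {\bf Partial Differential Relations},
Springer-Verlag 1986.

\bibitem[GS]{gs} M.~Ghomi \& B.~Solomon, {\it Skew loops and quadric
surfaces}, Comment. Math. Helv. 77 (2002), 767--782.

\bibitem[H]{hi} M.~Hirsch, {\it Immersions of manifolds}, Trans. Amer.
Math. Soc. 93 (1959), 242--276.

\bibitem[HO]{ho} D.~Hoffman \& R.~Osserman, {\it The Gauss map of
surfaces in $\R^3$ and $\R^4$}, Proc. London Math. Soc. 50 (1985),
27--56.

\bibitem[KM]{km} P.~Kronheimer \& T.~Mrowka, {\it The genus of
embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994),
797--808.

\bibitem[L]{l} H.-F.~Lai, {\it On parallel tangents of embeddings of
codimension two in Euclidean spaces}, Indiana Univ. Math. J. 22
(1973), 1171--1181.

\bibitem[MP]{mp} J.~Mart\'inez-Aguinaga \& \'A.~del Pino, {\it Convex
integration with avoidance and hyperbolic $(4,6)$ distributions},
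arXiv:2112.14632.

\bibitem[R]{r} D.~Ruberman, {\it The minimal genus of an embedded
surface of non-negative square in a rational surface}, Turkish J.
Math. 20 (1996), 129--133.

\bibitem[RS]{rs} C.~Rourke \& B.~Sanderson, {\it The compression
theorem I}, Geom. Topol. 5 (2001), 399--429.

\bibitem[Se]{se} B.~Segre, {\it Sulle coppie di tangenti fra loro
parallele relative ad una curva chiusa sghemba}, {\bf Hommage au Prof.
Lucien Godeaux}, 141--167, Louvain 1968.

\bibitem[SS]{ss} J.-P.~Sha \& B.~Solomon, {\it No skew branes on
non-degenerate hyperquadrics}, arXiv:math/0412197.

\bibitem[T]{t} S.~Tabachnikov, {\it On skew loops, skew branes and
quadratic hypersurfaces}, Moscow Math. J. 3 (2003), 681--690.

\bibitem[TT]{tt} S.~Tabachnikov \& Yu.~Tyurina, {\it Existence and
non-existence of skew branes}, arXiv:math/0504484.

\bibitem[We]{we} J.~Weiner, {\it The Gauss map for surfaces in
4-space}, Math. Ann. 269 (1984), 541--560.

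\bibitem[Wh]{w} J.H.~White, {\it Global properties of immersions into
Euclidean spheres}, Indiana Univ. Math. J. 20 (1971), 1187--1194.

\end{thebibliography}
\end{document}
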